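\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\ReTr}{Re\,Tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\avg}{avg}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\g}{\mathfrak g}
\newcommand{\CLS}{C_{\mathrm{LS}}}

\title{Log-Sobolev inequality for 2D $\mathrm{SU}(2)$ and $\mathrm{SU}(3)$ lattice gauge theory uniformly in the coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

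\begin{document}
\maketitle

\begin{abstract}
For the groups $\mathrm{SU}(2)$ and $\mathrm{SU}(3)$, we bound the log-Sobolev constant of the two-dimensional Wilson measure uniformly in both the inverse coupling $\beta\ge0$ and the side length $L\gtrsim\sqrt\beta$. This range covers the infinite-volume and continuum scalings. No other $\mathrm{SU}(N)$ has this property: the constant grows polynomially in $\beta$ for $N=4$, and exponentially for $N\ge5$, at a rate which we compute.
\end{abstract}

\section{Introduction}

Let $G=\mathrm{SU}(N)$, $N\ge2$, and $\beta\ge0$. We study the Wilson lattice Yang--Mills measure on the torus $\Lambda_L=(\mathbb Z/L\mathbb Z)^2$,
\[
\mu_{L,N,\beta}(dU)\propto\exp\Big\{N\beta\sum_p\ReTr U_p\Big\}\prod_e dU_e .
\]
Here $p$ and $e$ run over the plaquettes and edges, each with one orientation, and $dU_e$ is the Haar probability measure.

\begin{theorem}\label{thm:main}
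Let $N\in\{2,3\}$ and $\kappa>0$. There is $C=C(N,\kappa)$ such that for all $\beta\ge0$, all $L$ with $L^2\ge\kappa\beta$, and all smooth $F$,
\begin{equation}\label{eq:LSI}
\Ent_{\mu_{L,N,\beta}}(F^2)\le2C\sum_e\int|\nabla_eF|^2\,d\mu_{L,N,\beta}.
\end{equation}
\end{theorem}

As usual $\Ent_\mu f=\mu(f\log f)-\mu(f)\log\mu(f)$, and gradients refer to the Hilbert--Schmidt metric. We write $\CLS$ for the least constant $C$ in such a log-Sobolev inequality (LSI). For $L\ge2$ each edge variable is Haar distributed, so $\CLS$ is bounded below and Theorem~\ref{thm:main} has the optimal order. The restriction on $N$ is necessary.

\begin{theorem}\label{thm:large}
Fix $\kappa>0$. The following hold as $\beta\to\infty$, uniformly over $L^2\ge\kappa\beta$.
\begin{enumerate}
\item[(a)] If $N=4$, then $c\beta^{1/3}\le\CLS(\mu_{L,N,\beta})\le C\beta$, with $c,C>0$ depending only on $\kappa$.
\item[(b)] If $N\ge5$, then
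\[
\frac{\log\CLS(\mu_{L,N,\beta})}{N\beta}\longrightarrow b_N:=N\cos\frac{2\pi}N-(N-2)\cos\frac{\pi}{N-2}>0 .
\]
\end{enumerate}
\end{theorem}

An LSI for lattice Yang--Mills was obtained at small $|\beta|$, in every dimension, in \cite{SZZ}. Piazza and Shen \cite{PS} then proved \eqref{eq:LSI} in two dimensions for every fixed $\beta$, uniformly in $L$. Their argument gives a constant that is doubly exponential in $|\beta|$. They also found a lower bound of order $\beta^{1/3}$ when $4$ divides $N$, and for this reason did not expect uniformity in $\beta$ in general. The lower bound in (a) is their argument.

Uniformity in $\beta$ is the relevant question for the continuum limit. At lattice spacing $\beta^{-1/2}$, the right side of \eqref{eq:LSI} discretizes the Dirichlet form of the Langevin dynamic of \cite{CCHS,CS}, and $L^2/\beta$ is the area of the torus. So for $N=2,3$ the lattice dynamic has a spectral gap and a rate of entropy decay that stay positive as the spacing tends to zero and as the area tends to infinity. For the continuum dynamic, uniform-in-time bounds and uniqueness of the invariant measure were recently proved in \cite{BCHZ}.

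We keep the two-scale scheme of \cite{GOVW,PS}, with blocks of side about $\sqrt\beta$. The difficulty is the LSI inside a block, which has of order $\beta$ plaquettes and a prescribed boundary holonomy. We reveal its plaquettes one at a time, following the martingale method of \cite{LY}. This gives an LSI with a potential, as Gross \cite{Gross} found on loop groups. The potential is large when the block carries a large, nearly constant curvature. Such fields are unstable in a non-abelian theory \cite{NO,AB}, a fact that is also exploited in \cite{BCHZ}. We turn the instability into an inequality by means of an explicit vector field supported on a cross (Lemmas \ref{lem:cross} and \ref{lem:flux}). A bounded defect remains. We remove it by a weak Poincar\'e inequality, as in \cite{Aida,RW}, and this step uses that $G$ is simply connected; compare \cite{COS} for spin chains. The three regimes of $N$ come from the stable critical points of the one-plaquette action, whose special role for $N\ge5$ was noticed in \cite{BD}.

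\begin{remark}
We treat only $\beta\ge0$, and we do not obtain a uniform bound on tori with $L^2\ll\beta$. For $L^2\le\beta$ the action has oscillation $O(\beta^2)$. Together with the theorems above, the Holley--Stroock criterion therefore gives $\sup_L\CLS\le Ce^{C\beta^2}$ for every $N$.
\end{remark}

For the Bakry--\'Emery and Holley--Stroock criteria, tensorization and Rothaus' lemma we refer to \cite{BGL}.

\section{Convolution of the single-plaquette weight}

Put $\lambda=N\beta$, $d=N^2-1$, $\g=\mathfrak{su}(N)$ and $\langle X,Y\rangle=\ReTr X^\dagger Y$. Let $\xi$ be the orthogonal projection from the $N\times N$ matrices onto $\g$. Set
\[
V(g)=\tfrac12|g-1|^2=N-\ReTr g,\qquad w=e^{-\lambda V}/z(\lambda),\qquad S=\lambda\sum_pV(U_p),
\]
where $z(\lambda)=\int e^{-\lambda V}=c_G\lambda^{-d/2}(1+O(\lambda^{-1}))$ by Laplace's method. Then $\mu=\mu_{L,N,\beta}\propto e^{-S}$, and for $u\in\g$,
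\[
\tfrac{d}{dt}\big|_{t=0}V(e^{tu}g)=\langle\xi(g),u\rangle,\qquad \Hess V(g)(u,u)=\ReTr(guu^\dagger)\in[-|u|^2,|u|^2].
\]
Unless stated otherwise, $\lambda$ is large and $c,C>0$ depend only on $N$ and $\kappa$. The constant $K_0$ is fixed in Section~\ref{sec:dis}.

\begin{lemma}\label{lem:mom}
Let $g_1,\dots,g_n$ be independent with density $w$, let $h=g_1\cdots g_n$, and suppose $a=n/\lambda\le K_0$. Then $\E e^{\langle X,\xi(g_i)\rangle}\le e^{C|X|^2/\lambda}$, and
\[
\E e^{c|h-1|^2/a}\le C,\qquad \E e^{c|\sum\xi(g_i)|^2/a}\le C .
\]
The variable $\Theta=a^{-1}\big(|\xi(h)-\sum\xi(g_i)|^2+|h-1|^4\big)$ satisfies
\begin{equation}\label{eq:Theta}
\|\Theta\|_p\le Cp^4a\quad(p\ge1),\qquad \E e^{c\Theta}\le1+Ca .
\end{equation}
\end{lemma}

\begin{proof}
Since $w$ is central and invariant under inversion, $\E g_i$ is a real scalar $\vartheta$, and $0\le1-\vartheta\le C/\lambda$. As $\E e^{\lambda V(g_i)/2}\le C$, the centred variables $\zeta_i=g_i-\vartheta$ are sub-Gaussian with variance parameter $C/\lambda$. With $h_i=g_1\cdots g_i$ we have $\xi(g_i)=\xi(\zeta_i)$ and
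\[
h-1=\sum h_{i-1}\zeta_i+O(a),\qquad \xi(h)-\sum\xi(g_i)=\xi\Big(\sum(h_{i-1}-1)\zeta_i\Big)+O(a).
\]
The sums are martingales, and the sub-Gaussian bounds follow. By Burkholder's inequality the last sum has $L^p$ norm at most $Cp\sqrt{n\cdot pa\cdot p/\lambda}=Cp^2a$, which gives the bound on $\|\Theta\|_p$. Also $a\Theta\le C|h-1|^2+C|\sum\xi(g_i)|^2$, so $\E e^{2c\Theta}\le C$ for small $c$. Hence $\E e^{c\Theta}-1\le c\,\E(\Theta e^{c\Theta})\le Ca$.
\end{proof}

Let $p_t$ be the kernel of $e^{t\Delta/2}$ with respect to Haar measure. We use the following estimates \cite[Chapter 5]{Hsu}, the first for $t\le K_0$:
\begin{equation}\label{eq:heat}
ct^{C}\le p_t(g)e^{\dist(1,g)^2/2t}\le Ct^{-C},\qquad
\lim_{(t,g)\to(0,1)}c_Gt^{d/2}p_t(g)e^{\dist(1,g)^2/2t}=1 .
\end{equation}
The next lemma is a form of a classical fact (see \cite{Driver}).

\begin{lemma}\label{lem:clt}
For each $t_0>0$, $\sup_{n\ge t_0\lambda}\|w^{*n}-p_{n/\lambda}\|_{C^2}\to0$ as $\lambda\to\infty$.
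\end{lemma}

\begin{proof}
For an irreducible representation $\pi$ with Casimir value $C_\pi$, write $\int w\pi=c_\pi\,\mathrm{Id}$. Laplace's method gives $c_\pi=1-C_\pi/2\lambda+o(1/\lambda)$, so each Fourier coefficient converges uniformly in $n$. It remains to dominate them.

Let $h=g_1\cdots g_m$ and $|u|=1$. The motion $h\mapsto e^{tu}h$ is produced by $g_i\mapsto e^{tu_i}g_i$ with $u_i=h_{i-1}^{-1}uh_{i-1}$, for any one $i$. Integrating by parts and averaging over $i$,
\[
|\E\nabla_u\phi(h)|=\frac\lambda m\Big|\E\Big[\phi(h)\sum_i\langle\xi(g_i),u_i\rangle\Big]\Big|\le C\sqrt{\lambda/m}\,\|\phi\|_\infty .
\]
Taking matrix coefficients of $\pi$ for $\phi$ gives $|c_\pi|^m\le C\sqrt{\lambda/(mC_\pi)}$. With $m=\lfloor n/j\rfloor$ we obtain $|c_\pi|^n\le C_{j,t_0}C_\pi^{-j/2}$, for any fixed $j$.
\end{proof}

\begin{lemma}\label{lem:V}
Let $\omega=e^{2\pi i/N}$.
\begin{enumerate}
\item[(i)] Every critical point of $V$ with nonnegative Hessian belongs to $\mathcal S=\{\omega^k:|k|\le N/4\}$. In particular $\mathcal S=\{1\}$ for $N\le3$ and $\mathcal S=\{1,\pm i\}$ for $N=4$.
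\item[(ii)] Let $N\ge5$ and $\eta>0$. Then $b_N>0$, and every $g$ is joined to $1$ within $\{V<V(g)+b_N+\eta\}$. The points $\omega$ and $1$ lie in different components of $\{V<V(\omega)+b_N\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) A matrix with eigenvalues $e^{i\theta_j}$ is critical exactly when all $\sin\theta_j$ agree, so that $\cos\theta_j=\pm s$ for some $s\ge0$. The Hessian is a positive multiple of $\cos\theta_j+\cos\theta_l$ in off-diagonal directions, and equals $\sum x_j^2\cos\theta_j$ in the direction $i\,\mathrm{diag}(x)$. If it is nonnegative, at most one cosine is negative. Exactly one is impossible for $N=2$, and is excluded for $N\ge3$ by $x=(1,\dots,1,1-N)$. So the matrix is scalar with $\cos\theta_j\ge0$.

(ii) The component of $g$ in $\{V<V(g)+\eta\}$ contains a local minimum $\omega^k$ with $V(\omega^k)\le V(g)$. By symmetry suppose $1\le k\le N/4$. Join $\omega^k$ to $\omega^{k-1}$ through $\mathrm{diag}(e^{i\phi},\dots,e^{i\phi},e^{-i(N-1)\phi})$. On this path $V$ is largest at $\phi=(2k-1)\pi/(N-2)$, where it exceeds $V(\omega^k)$ by
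\[
N\cos\frac{2\pi k}N-(N-2)\cos\frac{(2k-1)\pi}{N-2}.
\]
This expression decreases strictly from $b_N$ to $0$ as $k$ runs over $[1,N/4]$. Since $V(\omega^{k-1})<V(\omega^k)$, we may iterate.

A critical point with exactly one negative cosine has $(N-2)\theta\in\pi+2\pi\mathbb Z$, where $\theta$ is the repeated angle, so $\ReTr g\le(N-2)\cos\frac\pi{N-2}$. With two or more, $\ReTr g\le N-4$, which is smaller. Hence all critical points below the level $V(\omega)+b_N$ are scalars with positive real part. These are nondegenerate minima, so they lie in different components.
\end{proof}

\section{Disintegration}\label{sec:dis}

A \emph{block} is a lattice rectangle whose sides have ratio at most $3$. Let $\ell_0=\lceil K_1\sqrt\lambda\rceil$, with $K_1=K_1(N)$ chosen in Section~\ref{sec:marg}. Cut $\mathbb Z/L\mathbb Z$ into $\max(2,\lfloor L/\ell_0\rfloor)$ intervals whose lengths differ by at most one. The resulting grid cuts $\Lambda_L$ into blocks $Q$ with $\kappa_0\lambda\le|Q|\le K_0\lambda$, where $|Q|$ counts plaquettes and $\kappa_0,K_0$ depend only on $N,\kappa$. We call blocks of this size \emph{macroscopic}. Given the edges of the grid, the blocks are independent. The holonomies $U_E$ along their sides $E$ have the law
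\[
\bar\mu\propto\prod_Qw^{*|Q|}(U_{\partial Q})\prod_EdU_E .
\]

Below, a \emph{region} $\Omega$ is a rectangle, possibly with an end segment of one further row attached. We write $\mu_\Omega$ for the law of its interior edges given arbitrary boundary edges, and $\P,\E$ for the measure with free boundary edges. A function is \emph{invariant} if it is unchanged by gauge transformations at the interior vertices. It is an \emph{observable} if it is unchanged by all gauge transformations. For a probability measure $\nu=f\mu_\Omega$ we write
\[
H=H(\nu|\mu_\Omega)=\nu(\log f),\qquad I=\sum_e\nu|\nabla_e\log f|^2,\qquad \cE(F)=\sum_e\mu_\Omega|\nabla_eF|^2 ,
\]
with sums over interior edges, so that $I=4\cE(\sqrt f)$. The same notation is used on the torus.

We need two standard consequences of axial gauge fixing and convolution \cite{Driver,Levy}.
\begin{enumerate}
\item[(F1)] Under $\P$, the plaquette holonomies of a rectangle, transported to a corner along its horizontal side and vertical lines, are independent with density $w$. Observables of different cells of a rectangular grid are independent.
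\item[(F2)] If $B\subset\Omega$ is a rectangle and $|\Omega|-|B|\ge c\lambda$, then the law of the observables of $B$ under $\mu_\Omega$ has density at most $C$ with respect to their law under $\P$.
\end{enumerate}
For (F2), the density is an average of values of $w^{*(|\Omega|-|B|)}$ divided by $w^{*|\Omega|}(U_{\partial\Omega})$, so it is bounded by Lemma~\ref{lem:clt}.

\begin{lemma}\label{lem:avg}
Let $B$ be a square as in (F2), of side $\ell\ge c\sqrt\lambda$. Let $X\ge0$ be an observable of a rectangle which contains the origin, has $n$ plaquettes, and has sides at most $\ell/4$. Let $X_z$ be its translate by $z$, where $z$ runs over the central square of $B$ of side $\ell/2$. Then
\[
\avg_z\nu(X_z)\le C\frac n\lambda(H+1)+\log\E e^X .
\]
\end{lemma}

\begin{proof}
Sort the $z$ by their residues modulo the sides of the rectangle. Each class has $j\ge c\lambda/n$ members. The entropy inequality, (F2) and (F1) give $\nu(\sum_zX_z)\le H+C+j\log\E e^X$ for the sum over a class.
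\end{proof}

\subsection*{Strings}

Each vector field $Y$ used below moves an edge by left multiplication with an element of $\g$ that does not depend on that edge. It is therefore divergence free for the product Haar measure. If $Y$ moves only interior edges, integration by parts gives $\mu_\Omega(YF)=\mu_\Omega(F\,YS)$, and hence
\begin{equation}\label{eq:hardy}
-\mu_\Omega(F^2\,Y^2S)=\mu_\Omega\big(2F\,YF\,YS-F^2(YS)^2\big)\le\mu_\Omega|YF|^2 .
\end{equation}

A \emph{string} $\gamma$ from a boundary edge $e_1$ of $\Omega$ is a sequence of distinct plaquettes $q_1,\dots,q_k$ of $\Omega$, where $q_1$ contains $e_1$ and $q_{i-1},q_i$ share an edge $e_i$. Orient $e_i$ counterclockwise as an edge of $q_i$, and let $x_i$ be its initial vertex. Join $x_i$ to $x_{i+1}$ clockwise along $\partial q_i$. These arcs form the left side of the string and contain no $e_j$. Let $T_i$ be the holonomy along them from $x_1$ to $x_i$, and set $g_\gamma=T_kU_{q_k}T_k^{-1}$, with $U_{q_k}$ based at $x_k$.

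For $u\in\g$, let $Y_{\gamma,u}$ generate the flow $U_{e_i}\mapsto\exp(tT_i^{-1}uT_i)U_{e_i}$. This flow conjugates $U_{q_i}$ for $i<k$ and sends $g_\gamma$ to $e^{tu}g_\gamma$. Writing $S_\Omega$ for the action of the plaquettes in $\Omega$, we get
\begin{equation}\label{eq:string}
Y_{\gamma,u}S_\Omega=\lambda\langle\xi(g_\gamma),u\rangle .
\end{equation}

\begin{lemma}\label{lem:tree}
Take a spanning tree of the plaquettes of $\Omega$, rooted at $q_1$, and let $g_q$ be the variable $g_\gamma$ of the branch from $e_1$ to $q$. Under $\P$ the $g_q$ are independent with density $w$. In a suitable order their product is $U_{\partial\Omega}$, based at $x_1$.
\end{lemma}

\begin{proof}
Add the plaquettes in depth-first order, taking right-hand branches first. When $q$ is added, the contour around the part already built, followed backwards from $x_1$, begins with the left side of the branch to $q$. So its holonomy is multiplied on the right by $g_q$. The final contour is $\partial\Omega$ up to backtracking. Moreover, $g_q$ contains the entry edge of $q$ exactly once, and any other entry edge in it belongs to a later plaquette. The change of variables from entry edges to $(g_q)$ is thus triangular and preserves Haar measure.
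\end{proof}

\subsection*{Bundles and crosses}

Fix an origin, a width $k\ge1$, a finitely supported profile $\theta:\mathbb Z\to[0,1]$ and $u\in\g$. Let $u(x,y)=T^{-1}uT$, where $T$ is the holonomy along $(0,0)\to(x,0)\to(x,y)$. The \emph{vertical bundle} $Y$ moves the edge from $(x,y)$ to $(x+1,y)$, for $0\le x<k$, by $U\mapsto e^{t\theta(y)u(x,y)}U$. This flow fixes every $u(x,y)$. Let $U_{x,y}$ be the counterclockwise holonomy of the plaquette with lower left corner $(x,y)$, based there. For $0\le x<k$ it is sent to $e^{t\theta(y)u(x,y)}U_{x,y}e^{-t\theta(y+1)u(x,y)}$. With $\theta'(y)=\theta(y)-\theta(y+1)$ we obtain
\begin{equation}\label{eq:bundle}
YS=\lambda\sum\theta'(y)\langle\xi(U_{x,y}),u(x,y)\rangle,\qquad
Y^2S=\lambda\sum\theta'(y)^2\Hess V(U_{x,y})(u(x,y),u(x,y)).
\end{equation}
Horizontal bundles are defined by exchanging the coordinates, which changes the sign in the first formula.

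The \emph{tent} of length $D$ at a plaquette $p$ is the vertical bundle with $k=1$ whose profile is $1$ on one horizontal edge of $p$, is $0$ on the other, and decreases linearly to $0$ over the next $D$ plaquettes. It moves $U_p$ along a translate of a one-parameter subgroup. For $|u|=1$,
\begin{equation}\label{eq:tent}
Y^2S=\lambda\Hess V(U_p)(u,u)+O(\lambda/D).
\end{equation}

Now let $D\ge k$, and let $\theta$ equal $1$ on $[0,k]$ and decrease linearly to $0$ at $-D$ and $k+D$. The \emph{cross} is $Y=Y_1+Y_2$, where $Y_1$ is the vertical bundle for a unit vector $u$ and $Y_2$ is the horizontal bundle for a unit vector $v$. Let $\bar\xi_1$ be the average of $\xi(U_{x,y})$ over the upper arm $0\le x<k\le y<k+D$, transported to the origin along the paths that define $u(x,y)$. Define $\bar\xi_2$ in the same way from the right arm and the paths that define $v(x,y)$.

\begin{lemma}\label{lem:cross}
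Suppose $k^2\le K_0\lambda$. The cross satisfies
\[
Y^2S\le 4\lambda k/D+\lambda k^2\langle\bar\xi_1+\bar\xi_2,[u,v]\rangle+E_1+E_2 .
\]
Here $E_1,E_2\ge0$ are observables of $[0,k]\times[0,k+D]$ and $[0,k+D]\times[0,k]$. They vanish if $k=1$, and $\E\exp(c\sqrt{D/k^5}\,E_i)\le C$.
\end{lemma}

\begin{proof}
By \eqref{eq:bundle}, $Y_i^2S\le2\lambda k/D$. The expression for $Y_1S$ involves only plaquettes of the upper and lower arms, and $Y_2$ moves none of them. It does move $u(x,y')$ for $y'\ge k$, because the defining path passes through the central square. Differentiating,
\[
Y_2Y_1S=\frac\lambda D\sum_{0\le x,y<k}\ \sum_{y'=k}^{k+D-1}\big\langle\xi(U_{x,y'}),\tau[u(x,y),v(x,y)]\big\rangle ,
\]
where $\tau$ is vertical transport from $(x,y)$ to $(x,y')$. The formula for $Y_1Y_2S$ is the analogous one over the right arm. It has the same sign, because both the sign in \eqref{eq:bundle} and the order of the bracket are reversed.

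If $v(x,y)$ is replaced by the transport of $v$ along the path used for $u$, the displayed sum becomes $\lambda k^2\langle\bar\xi_1,[u,v]\rangle$. The replacement changes $v(x,y)$ by at most $2|h_{x,y}-1|$, where $h_{x,y}$ is the holonomy around $[0,x]\times[0,y]$. The error is thus a bilinear form
\[
E(u,v)=\frac\lambda D\sum_x\sum_{y'}\langle\xi(g_{x,y'}),c_x\rangle,\qquad |c_x|\le C\sum_{y<k}|h_{x,y}-1|,
\]
where $g_{x,y'}$ is $U_{x,y'}$ transported down to $(x,k)$, and $c_x$ depends only on the central square. Let $E_1$ be the norm of this form. It vanishes for $k=1$. Given the central square, the $g_{x,y'}$ are independent with density $w$ under $\P$. Lemma~\ref{lem:mom} gives
\[
\E e^{sE(u,v)}\le\E\exp\Big(Cs^2\frac{\lambda k^3}D\avg_{x,y}|h_{x,y}-1|^2\Big)\le C\qquad\text{for }s^2\le cD/k^5 .
\]
Letting $u,v$ run over a basis bounds $E_1$. The right arm is treated in the same way.
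\end{proof}

\section{Log-Sobolev inequality for the marginal law}\label{sec:marg}

\begin{lemma}\label{lem:marg}
Let $\nu=f\mu$ with $f>0$ smooth and gauge invariant on $\Lambda_L$. Let $H_{\rm fine}$ be the $\nu$-average of the relative entropy of $\nu$ with respect to $\mu$, both conditioned on the grid. Then $H(\nu|\mu)\le C(I+H_{\rm fine})$.
\end{lemma}

\begin{proof}
By gauge invariance $\bar f=\mu(f|\,\mathrm{grid})$ depends only on the $U_E$, and $H(\nu|\mu)=H_{\rm fine}+\Ent_{\bar\mu}\bar f$.

We first note that $\CLS(\bar\mu)\le C$. If $L\ge2\ell_0$ and $K_1$ is large, Lemma~\ref{lem:clt} makes each $\log w^{*|Q|}$ as small as we like in $C^2$. Each factor of $\bar\mu$ involves four variables, each variable occurs twice, and $G$ has positive Ricci curvature. So the Bakry--\'Emery criterion applies, as in \cite{PS}. If $L<2\ell_0$, there are four blocks and the density of $\bar\mu$ is bounded above and below, so the Holley--Stroock criterion applies.

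It remains to bound $\nabla_E\log\bar f$. Let $E$ be a horizontal side of length $k$, say, between blocks $Q$ and $Q'$. Take the vertical bundle based on $E$ with profile $(1-|y|/D)_+$, where $D$ is half the smaller height, rounded down. Let $Y$ be this bundle divided by $k$. It sends $U_E$ to $e^{tu}U_E$, moves no other side, and has bounded norm for $|u|=1$. Integration by parts in the interior edges gives
\[
Y\log\bar f=\nu(Y\log f|\,\mathrm{grid})-\big[\nu(YS|\,\mathrm{grid})-\mu(YS|\,\mathrm{grid})\big].
\]
By \eqref{eq:bundle}, $YS=Z_Q+Z_{Q'}$, where $|Z_Q|\le\frac\lambda{kD}|\sum\xi(g_q)|$ and the sum runs over a $k\times D$ rectangle in $Q$. By (F1), (F2) and Lemma~\ref{lem:mom}, $\mu_Q(e^{cZ_Q^2})\le C$. The entropy inequality then bounds the square of the bracket by $C(H_Q+H_{Q'})$. Here $H_Q$ is the entropy, relative to $\mu_Q$, of the marginal of $\nu(\cdot|\,\mathrm{grid})$ on $Q$. Since $\mu(\cdot|\,\mathrm{grid})$ is a product, $\sum_Q\nu(H_Q)\le H_{\rm fine}$. Therefore $\sum_E\nu|\nabla_E\log\bar f|^2\le C(I+H_{\rm fine})$.
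\end{proof}

\section{Uniform log-Sobolev inequality for the conditional laws}

Set
\[
K_\lambda=1\quad(N\le3),\qquad K_\lambda=\lambda\quad(N=4),\qquad K_\lambda=e^{\lambda(b_N+\eta)}\quad(N\ge5).
\]
In the last case $\eta>0$ is arbitrary, and constants may depend on it.

\begin{proposition}\label{prop:block}
For large $\lambda$, every macroscopic block $Q$, every boundary condition and every smooth invariant $F$, we have $\Ent_{\mu_Q}(F^2)\le CK_\lambda\,\cE(F)$.
\end{proposition}

\subsection{Revealing one plaquette at a time}

In this subsection $Q$ is any block with $M=a\lambda$ plaquettes, $a\le K_0$, and the constants do not depend on $a$. Let $\nu=f\mu_Q$ with $f>0$ smooth and invariant.

Fix a plaquette $z$ of $Q$, and let $R_s$ be the intersection of $Q$ with the square of side $2s+1$ centred at $z$. Pass from $R_s$ to $R_{s-1}$ by removing at most four outer rows or columns. Remove each of them one plaquette at a time, in the counterclockwise direction. This gives regions $Q=\Omega_M\supset\dots\supset\Omega_1=z$ with $|\Omega_n|=n$.

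After a rotation, $\Omega_n$ consists of a rectangle $R$ with sides of order $\sqrt n$ and what is left of the row below it. The last plaquette removed, $p$, lies in that row. Let $e_n$ be its top edge, oriented to the right. Let $\cF_n$ be generated by the edges not interior to $\Omega_n$, and let $h_n=U_{\partial\Omega_n}$. If holonomies are based at the left end of $e_n$, then $h_n=U_p^{-1}h_{n+1}$.

Let $A_n=\int fe^{-S_{\Omega_n}}$, the integral being over the interior edges of $\Omega_n$. Let $m_n\in\g$ be the gradient of $\log A_n$ under $U_{e_n}\mapsto e^{tu}U_{e_n}$. By \eqref{eq:string}, for every string $\gamma$ in $\Omega_n$ from $e_n$,
\[
\langle m_n,u\rangle=\nu\big(Y_{\gamma,u}\log f-\lambda\langle\xi(g_\gamma),u\rangle\,\big|\,\cF_n\big).
\]
We use this freedom by averaging over $\gamma$. Let $\ell_n$ consist of $e_n$ and the horizontal edges directly above it. Call a random string \emph{spread} if its length is at most $C\sqrt n$ and it crosses each edge outside $\ell_n$ with probability at most $C/\sqrt n$. For such a string, Cauchy--Schwarz gives
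\begin{equation}\label{eq:spread}
\Big|m_n+\lambda\,\nu\big(\avg_\gamma\xi(g_\gamma)\big|\cF_n\big)\Big|^2\le CJ_n,\qquad
J_n:=\sum_e\big(1+\sqrt n\,1_{e\in\ell_n}\big)\,\nu\big(|\nabla_e\log f|^2\big|\cF_n\big).
\end{equation}
An edge belongs to $\ell_n$ at most once for each of the $O(\sqrt M)$ rows and columns removed. Hence
\begin{equation}\label{eq:J}
\sum_n\nu(J_n)\le CMI .
\end{equation}

Consider the spanning tree of $\Omega_n$ made of all its columns and one uniformly chosen row of $R$. Its branch to a uniformly chosen plaquette is spread. For each such tree, form the variable $\Theta$ of Lemma~\ref{lem:mom} from the $g_q$ of Lemma~\ref{lem:tree}. Let $\Theta_n$ be the average over the trees, and put $\Theta_M=|h_M-1|^4/a$. Then $\Theta_n$ is an observable of $\Omega_n$ satisfying \eqref{eq:Theta} under $\P$, with $n/\lambda$ in place of $a$. By \eqref{eq:spread},
\begin{equation}\label{eq:score}
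\frac1\lambda\Big|m_n+\frac\lambda n\xi(h_n)\Big|^2\le\frac C\lambda J_n+\frac2n\,\nu(\Theta_n|\cF_n).
\end{equation}

The exact conditional law of $U_p$ under $\mu_Q$ involves $w^{*n}$. We use the following substitute for it.

\begin{lemma}\label{lem:step}
There is $r>0$ with the following property. Let $n\ge1$, $h\in G$ and $\pi(dg)\propto\exp(-\lambda V(g)-\frac\lambda nV(g^{-1}h))\,dg$. For every probability measure $\rho=\psi^2\pi$ with $\psi$ smooth,
\[
H(\rho|\pi)\le\frac C\lambda\pi|\nabla\psi|^2+C\lambda\,\rho(|g-1|\ge r)+C\lambda\,1_{|h-1|\ge r(n+1)}+Ce^{-c\lambda}.
\]
\end{lemma}

\begin{proof}
The Sobolev inequality on $G$ implies $\Ent_{\rm Haar}(\phi^2)\le\lambda^{-1}\int|\nabla\phi|^2+C\lambda\int\phi^2$. The logarithm of the density of $\pi$ and its gradient are $O(\lambda)$. Taking $\phi=\psi\sqrt\pi$ therefore gives, for all $\psi$,
\begin{equation}\label{eq:crude}
\Ent_\pi(\psi^2)\le C\lambda^{-1}\pi|\nabla\psi|^2+C\lambda\,\pi(\psi^2).
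\end{equation}
This settles the case $|h-1|\ge r(n+1)$.

In the other case put $\Phi(g)=V(g)+V(g^{-1}h)/n$. Fix a convex geodesic ball $O$ about $1$ such that $\Hess V\ge\frac12$ on the doubled ball, and take $r$ much smaller than its radius. Then $\Hess\Phi\ge\frac14$ on $O$. For $n\ge4$ this holds because $\Hess V\ge-1$, and for $n\le3$ because $g^{-1}h$ lies in the doubled ball. So $\CLS(\pi(\cdot|O))\le4/\lambda$. Also $\Phi(g)-\Phi(1)\ge\frac12|g-1|^2-2r|g-1|$, whence $\pi(O^c)\le Ce^{-c\lambda}$.

Write $1=\chi_1^2+\chi_2^2$, with $\chi_1$ supported in $O$ and $\chi_2$ supported in $\{|g-1|\ge r\}$. Entropy is subadditive. Bound $\Ent_\pi(\chi_2^2\psi^2)$ by \eqref{eq:crude}. Bound $\Ent_\pi(\chi_1^2\psi^2)$ by the LSI on $O$, at the additional cost $\log(1/\pi(O))$.
\end{proof}

Let $\cN$ be the number of plaquettes of $Q$ with $|U_p-1|\ge r$.

\begin{lemma}\label{lem:explore}
With $\Gamma=\log\big(c_Ga^{d/2}w^{*M}(h_M)\big)+V(h_M)/a+Ca$, we have
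\[
H\le\frac C\lambda\sum_{n<M}\nu\Big|m_n+\frac\lambda n\xi(h_n)\Big|^2+C\sum_{n\le M}\frac\lambda{n^2}\,\nu|h_n-1|^4+C\lambda\,\nu(\cN)+\Gamma .
\]
\end{lemma}

\begin{proof}
The step from $\Omega_{n+1}$ to $\Omega_n$ uncovers $e_n$ and possibly one more edge. In the latter case, by invariance at their common vertex, the extra edge is Haar distributed and independent of $g=U_p$ given $\cF_{n+1}$, under both $\nu$ and $\mu_Q$. The conditional law of $g$ under $\nu$ is $\rho_n\propto e^{-\lambda V(g)}A_n$.

Let $\pi_n$ be the measure of Lemma~\ref{lem:step} with $h=h_{n+1}$, and let $Z_n$ be its normalizing constant. Let $\tilde\mu$ be the law obtained by drawing each $g$ from $\pi_n$ and each extra edge from Haar measure. Then
\[
H=\sum_{n<M}\nu\big(H(\rho_n|\pi_n)\big)+\nu\Big(\log\frac{d\tilde\mu}{d\mu_Q}\Big).
\]
The gradient of $\log(\rho_n/\pi_n)$ has norm $|m_n+\frac\lambda n\xi(h_n)|$. If $|h_{n+1}-1|\ge r(n+1)$, then $n\le C$ and $\cN\ge1$. So Lemma~\ref{lem:step} bounds the sum by the first and third terms of the claim, up to $CMe^{-c\lambda}\le Ca$.

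Multiplying the kernels gives
\[
\log\frac{d\tilde\mu}{d\mu_Q}=M\log z(\lambda)+\log w^{*M}(h_M)+\frac{V(h_M)}a-\sum_{n<M}\Big[\frac{\lambda V(h_{n+1})}{n+1}+\log Z_n\Big].
\]
To bound $Z_n$ from below, write $h=h_{n+1}=e^X$ with $|X|=\dist(1,h)$, and set $k=e^{X/(n+1)}$ and $\lambda'=\lambda(n+1)/n$. Apply Jensen's inequality with the trial density $e^{-\lambda'V(k^{-1}g)}/z(\lambda')$. The mean of $g$ under it is $\vartheta k$ for a real $\vartheta\le1$, and $V$ is affine in $g$. Hence
\[
\log Z_n\ge\log z(\lambda')-\lambda\big[V(k)+V(k^{-1}h)/n\big].
\]
On $[0,1]$ we have $V(e^{sX})=\frac12s^2|X|^2-\epsilon(s)$ with $\epsilon\ge0$ and $|\epsilon'|\le C|X|^4$. The quadratic terms cancel in the following difference:
\[
V(k)+\frac{V(k^{-1}h)}n-\frac{V(h)}{n+1}\le\frac{\epsilon(1)-\epsilon(\frac n{n+1})}{n+1}\le\frac{C|h-1|^4}{(n+1)^2}.
\]
Finally, the expansion of $z$ gives $M\log z(\lambda)-\sum_{n<M}\log z(\lambda\frac{n+1}n)=\log(c_Ga^{d/2})+O(a)$.
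\end{proof}

Combining Lemma~\ref{lem:explore} with \eqref{eq:J} and \eqref{eq:score} yields an LSI with a potential:
\begin{equation}\label{eq:pot}
\Ent_{\mu_Q}(F^2)\le C\cE(F)+\mu_Q(\Xi F^2),\qquad \Xi=C\sum_{n\le M}\frac{\Theta_n}n+C\lambda\cN+\max(\Gamma,0).
\end{equation}
By approximation it holds for all invariant Lipschitz $F$.

\subsection{Large plaquettes}

From now on $Q$ is macroscopic. The next lemma is the only place where the three ranges of $N$ differ.

\begin{lemma}\label{lem:plaq}
We have $\lambda\,\nu(\cN)\le CK_\lambda I+C$.
\end{lemma}

\begin{proof}
Write $F=\sqrt f$. Let $D$ be a large integer independent of $\lambda$, and for each $p$ choose a square $Q_p\subset Q$ of side $5D$ containing $p$. Let $I_p$ be the part of $I$ coming from the interior edges of $Q_p$.

Call a configuration on $Q_p$ \emph{stable} if $S$, as a function of those edges, has zero gradient and nonnegative Hessian there. At such a configuration, the first variation shows that the $\xi(U_q)$ of adjacent plaquettes are parallel transports of each other. Lemma~\ref{lem:cross} with $k=1$ then gives $\langle\xi(U_q),[u,v]\rangle\ge-2/D$ for all unit $u,v$. Since $\g$ is semisimple, this and \eqref{eq:tent} imply
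\begin{equation}\label{eq:stable}
|\xi(U_q)|\le C/D\quad(q\subset Q_p),\qquad \Hess V(U_p)\ge-C/D .
\end{equation}

Let $A_{p,s}=\{\dist(U_p,\mathcal S)\ge s\}$ for a fixed $s>0$. By Lemma~\ref{lem:V}(i) and compactness, $A_{p,s}$ contains no stable configuration once $D$ is large. So each of its points has a neighbourhood in $A_{p,s/2}$ on which some right-invariant field $Y$ satisfies $YS\ge c\lambda$ or $Y^2S\le-c\lambda$. For $\chi$ supported in this neighbourhood, integration by parts or \eqref{eq:hardy} gives $\lambda\mu_Q(\chi^2F^2)\le C\mu_Q|Y(\chi F)|^2$. A finite cover, independent of $\lambda$, yields
\[
\lambda\nu(A_{p,s})\le CI_p+C\nu(A_{p,s/2}).
\]
We use this once more with $s/2$, and sum over the $O(\lambda)$ plaquettes:
\begin{equation}\label{eq:away}
\lambda\sum_p\nu(A_{p,s})\le C_s(I+1).
\end{equation}
For $N\le3$ this is the claim.

\medskip\noindent\emph{The case $N=4$.} Let $\varrho=\dist(U_p,\{\pm i\})$ and take $s\le r$ small. Let $F_p$ be $F$ times a smooth cutoff in $\varrho$ which is $1$ for $\varrho\le s$ and $0$ for $\varrho\ge2s$. Let $Y_j$ be the tents at $p$ of length $D'=\lceil K\lambda^{1/3}\rceil$, for an orthonormal basis of $\g$. Put $\cE_p=\sum_j\mu_Q|Y_jF_p|^2$.

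At $\pm ie^X$ we have $\Hess V(u,u)=\ReTr(\pm iXuu^\dagger)+O(|X|^2)$. The matrix $\pm iX$ is Hermitian and traceless, so the sum of its two lowest eigenvalues is at most $-c|X|$. Hence $\Hess V$ has an eigenvalue below $-c\varrho$. Using \eqref{eq:hardy}, \eqref{eq:tent} and a partition of unity in $X/|X|$,
\[
\lambda\mu_Q(\varrho F_p^2)\le C\cE_p+C\mu_Q\big((\varrho^{-2}+\lambda/D')F_p^2\big).
\]
Next, the field $\sum_j(Y_j\varrho/\varrho)Y_j$ has divergence at least $\varrho^{-2}$ near $\pm i$. This gives Hardy's inequality $\int\varrho^{-2}\psi^2\le4\sum_j\int|Y_j\psi|^2$, which we apply to $\psi=F_p\sqrt{d\mu_Q/dU}$. Integration by parts shows $\int|Y_j\psi|^2\le\mu_Q(|Y_jF_p|^2+\frac12F_p^2Y_j^2S)$. Since $\Delta V$ is a multiple of $\ReTr g=O(\varrho^2)$,
\[
\mu_Q(\varrho^{-2}F_p^2)\le C\cE_p+C\lambda\,\mu_Q\big((\varrho^2+1/D')F_p^2\big).
\]
Now $\lambda\varrho+\varrho^{-2}\ge\lambda^{2/3}$. For $s$ small and $K$ large, the two displays therefore give $\lambda^{2/3}\mu_Q(F_p^2)\le C\cE_p$. Finally $\sum_p\cE_p\le CD'^2I+C\sum_p\nu(A_{p,s})$, and the claim follows from \eqref{eq:away}.

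\medskip\noindent\emph{The case $N\ge5$.} We claim that for large $D$, each configuration $U$ on $Q_p$ with $|U_p-1|\ge r$ starts a path in the interior edges with the following two properties. The action at the end is smaller than $S(U)$, and along the way it exceeds $S(U)$ by less than $\lambda(b_N+\eta/2)$.

This is clear if $U$ is not stable. If it is stable, move $U_p$ to $1$ along a path from Lemma~\ref{lem:V}(ii), with $\eta/4$ in place of $\eta$, using a tent with a time-dependent vector $u$. By compactness the path may be taken of bounded length. The other $D$ plaquettes of the tent move, up to conjugation, by $O(1/D)$. By \eqref{eq:stable} their total action changes by $O(\lambda/D)$, while that of $p$ falls by at least $\lambda r^2/2$. This proves the claim.

Write the path as $t\mapsto k(t)U$, with $k(t)$ acting by left multiplication. The two properties persist, with the same $k$, on a neighbourhood $O$ of $U$, and $k(t)$ preserves Haar measure. Write $F(U)=F(k(1)U)-\int_0^1\partial_tF(k(t)U)\,dt$ and change variables, as in \cite{HKS}. This gives
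\[
\nu(O)\le2e^{-c\lambda}+Ce^{\lambda(b_N+\eta/2)}I_p .
\]
Take a finite cover and sum over $p$.
\end{proof}

\subsection{Instability of a large flux}

Let $H_n$ be the entropy of $\nu(\cdot|\cF_n)$ relative to $\mu_{\Omega_n}$. By the chain rule, $\nu(H_n)\le H$.

\begin{lemma}\label{lem:flux}
Let $\varepsilon,\delta>0$. For large $\lambda$ and $\varepsilon\lambda\le n<M$,
\[
|m_n|^2\le\delta H_n+C_{\varepsilon,\delta}(J_n+1).
\]
\end{lemma}

\begin{proof}
Write $m=m_n$ and $\nu'=\nu(\cdot|\cF_n)$. Constants may depend on $\varepsilon$. We shall choose $K$ large, then $\sigma$ small, then $\tau$ small. We may assume
\[
|m|\ge1/\tau,\qquad H_n+1\le2|m|^2/\delta,\qquad J_n\le\tau|m|^2,
\]
since otherwise there is nothing to prove. By \eqref{eq:spread}, $\alpha=|m|/\lambda$ is then at most $C$. Set
\[
k=\lceil\sigma/\sqrt\alpha\,\rceil,\qquad D=\lceil K/(\alpha k)\rceil .
\]
For $K$ large we have $D\ge k$ and $K\le\alpha kD\le2K$. Therefore
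\begin{equation}\label{eq:D}
D\le\frac{2K}\sigma\sqrt{\frac\lambda{|m|}} .
\end{equation}
In the upper half of the rectangle $R\subset\Omega_n$, fix a square $B$ whose side $\ell$ is a quarter of the shorter side of $R$. Then $\ell\ge c\sqrt\lambda$, so $D\le\ell/10$ for small $\tau$.

Choose an origin $o$ uniformly in the central square of $B$, and a row uniformly in the lowest quarter of $R$. Let a string go up from $e_n$ to that row, then along the row, and then up to the plaquette with upper left corner $o$. Let $T$ be the holonomy along its left side up to $o$. Since $\g$ is semisimple, there are unit vectors $u_0,v_0$ with $\langle m,[u_0,v_0]\rangle\ge c|m|$. Let $Y$ be the cross at $o$ with $u=T^{-1}u_0T$ and $v=T^{-1}v_0T$. It moves no edge occurring in $T$. So it is divergence free, and Lemma~\ref{lem:cross} applies to it.

The string can be continued to any plaquette of the upper or right arm so that its left side follows the path used in $\bar\xi_1$ or $\bar\xi_2$. For the upper arm it turns right and then up. For the right arm it goes up, then right, then up by one step. With a uniformly chosen target, the resulting string is spread. Indeed, its row and its second column are uniform among at least $c\ell$ choices, and its final part has length $O(D)$ and is translated over at least $c\ell^2$ positions. Thus \eqref{eq:spread} gives
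\[
\lambda\avg\nu'\langle\bar\xi_1+\bar\xi_2,[u,v]\rangle\le-2c|m|+C\sqrt{J_n},
\]
where the average is over the origin and the row.

We compare the other terms of Lemma~\ref{lem:cross} with $k^2|m|$. First, $4\lambda k/D\le4k^2|m|/K$. Second, the $E_i$ vanish if $k=1$. If $k\ge2$, then $k\sqrt\alpha\le2\sigma$, and Lemma~\ref{lem:avg} gives
\[
\avg\nu'(E_i)\le C\sqrt{\frac{k^5}D}\Big(\frac{kD}\lambda\cdot\frac{|m|^2}\delta+1\Big)\le Ck^2|m|\Big(\frac{\sigma\sqrt K}\delta+\tau\Big).
\]
With the parameters chosen in the stated order, we obtain $\avg\nu'(Y^2S)\le-ck^2|m|$.

On the other hand, $Y$ moves $O(kD)$ edges with speed at most $1$. A given edge is among them with probability $O(kD/\lambda)$. By \eqref{eq:hardy},
\[
ck^2|m|\le\tfrac14\avg\nu'|Y\log f|^2\le C\frac{(kD)^2}\lambda J_n .
\]
By \eqref{eq:D}, $J_n\ge c\lambda|m|/D^2\ge c(\sigma/K)^2|m|^2$, which proves the lemma.
\end{proof}

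\begin{lemma}\label{lem:def}
For invariant Lipschitz $F$, we have $\Ent_{\mu_Q}(F^2)\le CK_\lambda\cE(F)+C\mu_Q(F^2)$.
\end{lemma}

\begin{proof}
It suffices to show $H\le CK_\lambda I+C$ for $\nu$ as above. In Lemma~\ref{lem:explore} we have $\Gamma\le C$, by Lemma~\ref{lem:clt}. Split the sums at $n=\varepsilon\lambda$. For small $n$ use \eqref{eq:score}. For large $n$ use Lemma~\ref{lem:flux} and the boundedness of $h_n$. With \eqref{eq:J} and Lemma~\ref{lem:plaq},
\[
H\le C\sum_{n\le\varepsilon\lambda}\frac{\nu(\Theta_n)}n+C\delta H+C_{\varepsilon,\delta}(K_\lambda I+1),
\]
where $C$ does not depend on $\varepsilon,\delta$.

We now average over the final plaquette $z$. Take a square $B$ concentric with $Q$ whose side is half the shorter side of $Q$, and let $z$ run over its central square. For small $\varepsilon$ and $n\le\varepsilon\lambda$, the variables $\Theta_n$ are translates of one observable of a square with $O(n)$ plaquettes. By Lemma~\ref{lem:avg} and \eqref{eq:Theta}, $\avg_z\nu(\Theta_n)\le C(n/\lambda)(H+1)$. The sum is therefore at most $C\varepsilon(H+1)$ on average. Choose $\varepsilon$ and $\delta$ small.
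\end{proof}

\subsection{Removing the defect}

For a block $B\subset Q$, write $\mathcal V_B=\mu_Q(\Var_{\mu_B}F)$.

\begin{lemma}\label{lem:small}
Let $F$ be invariant and Lipschitz with $|F|\le1$, and let $|B|=a\lambda$ with $a$ small. Then $\mathcal V_B\le C\cE(F)+C\exp(-ca^{-1/4})$ for $\lambda\ge\lambda_0(a)$. The threshold $\lambda_0(a)$ is locally uniform in $a>0$.
\end{lemma}

\begin{proof}
Fix the edges not interior to $B$, and let $F_\pm$ be the positive and negative parts of $F$ minus a $\mu_B$-median. Each vanishes with probability at least $\frac12$, so $\Ent_{\mu_B}(F_\pm^2)\ge(\log2)\mu_B(F_\pm^2)$. Apply \eqref{eq:pot} in $B$, and absorb the part where $\Xi\le\frac12<\log2$. Averaging over the fixed edges and using (F2),
\[
\mathcal V_B\le C\cE(F)+C\,\E(\Xi;\,\Xi>\tfrac12).
\]
By \eqref{eq:Theta}, the first term of $\Xi$ has $L^p$ norm at most $Cp^4a$. So it exceeds $\frac14$ with probability at most $C\exp(-ca^{-1/4})$. The second term vanishes outside an event of probability $Ce^{-c\lambda}$. For the third, use Lemma~\ref{lem:clt}, \eqref{eq:heat} and $V\le\frac12\dist(1,\cdot)^2$. They show that $\Gamma\le C/a$ always, and that $\Gamma\le\frac14$ when $U_{\partial B}$ lies in a fixed small neighbourhood of $1$. The complementary event has probability at most $Ce^{-c/a}$. Hence $\|\Xi\|_2\le C/a$, and Cauchy--Schwarz concludes the proof.
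\end{proof}

\begin{lemma}\label{lem:two}
Cut a block $B\subset Q$ with $|B|=3t\lambda$ across its longer side into three strips whose widths differ by at most one. Let $B_1$ be the union of the first two strips and $B_2$ the union of the last two. Then $\mathcal V_B\le Ct^{-C}(\mathcal V_{B_1}+\mathcal V_{B_2})$ for $\lambda\ge\lambda_0(t)$, locally uniformly in $t>0$.
\end{lemma}

\begin{proof}
For two $\sigma$-fields with maximal correlation $\rho$, the best constant bounding the variance by the sum of the two mean conditional variances is $(1-\rho)^{-1}$. Let $g_1,g_2,h$ be the holonomies around the first strip, $B_1$ and $B$, with a common base point. Under $\mu_B$, the edges not interior to $B_2$, then $g_1$, then $g_2$, then the edges not interior to $B_1$ form a Markov chain. So it suffices to prove
\[
\Var\phi\le Ct^{-C}\mathcal D,\qquad \mathcal D=\text{the mean of }\Var(\phi|g_1)+\Var(\phi|g_2),
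\]
for functions $\phi(g_1,g_2)$. The density of $(g_1,g_2)$ is proportional to $w^{*n_1}(g_1)w^{*n_2}(g_1^{-1}g_2)w^{*n_3}(g_2^{-1}h)$, where the $n_i$ are the areas of the strips. By Lemma~\ref{lem:clt} and \eqref{eq:heat}, at the cost of a factor $Ct^{-C}$ we may replace this law by $\pi\propto e^{-W/t}$, where
\[
2W=\dist(1,g_1)^2+\dist(g_1,g_2)^2+\dist(g_2,h)^2 .
\]

For almost every $h$ the sublevel sets of $W$ are connected. Indeed, the energy on paths from $1$ to $h$ then has only nondegenerate critical points, all of even index by Bott's theorem \cite[\S\S17, 18, 21]{Milnor}. Its sublevel sets change only by attaching cells of even dimension, which never joins two components. The whole path space is connected because $\pi_1(G)=0$, so all these sublevel sets are connected. Evaluation at times $\frac13$ and $\frac23$ maps them onto the sublevel sets of $W$. By continuity it suffices to treat such $h$.

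Take a $t$-net of $G^2$ with $O(t^{-2d})$ points. Around each point put a product $O_i$ of two balls of radius $3t$, and let $\phi_i$ be the Haar average of $\phi$ on $O_i$. As $W$ is Lipschitz, the density of $\pi$ is constant on $O_i$ up to a bounded factor. Tensorization of the variance gives $\int_{O_i}(\phi-\phi_i)^2d\pi\le C\mathcal D$. Hence $\pi(O_i)(\phi_i-\phi_j)^2\le C\mathcal D$ whenever the centres are within $2t$ of each other.

Let $O_0$ be centred within $t$ of a minimizer of $W$. By connectedness, each $O_i$ is joined to $O_0$ by a self-avoiding chain of such neighbours, all with $\pi(O_j)\ge c\pi(O_i)$. The chain has length $O(t^{-2d})$, so $\pi(O_i)(\phi_i-\phi_0)^2\le Ct^{-4d}\mathcal D$. Sum over $i$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:block}]
Apply Lemma~\ref{lem:two} $j$ times, starting from $Q$. This produces $2^j$ blocks with area comparable to $(2/3)^j\lambda$, at a total cost of $e^{Cj^2}$. By Lemma~\ref{lem:small}, for $j$ large, $\lambda\ge\lambda_0(j)$ and invariant $F$,
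\[
\Var_{\mu_Q}F\le e^{Cj^2}\Big(\cE(F)+e^{-c(3/2)^{j/4}}\|F\|_\infty^2\Big).
\]
So for each $\varepsilon>0$ and all sufficiently large $\lambda$ we have the weak Poincar\'e inequality
\[
\Var_{\mu_Q}F\le C_\varepsilon\cE(F)+\varepsilon\|F\|_\infty^2 .
\]

Now let $\mu_Q(F)=0$ and $\mu_Q(F^2)=1$, and let $F_T$ be the truncation of $F$ at $\pm T$. Then $\mu_Q(F-F_T)^2\le(\Ent_{\mu_Q}(F^2)+1)/\log T^2$. With Lemma~\ref{lem:def},
\[
1\le2\Var_{\mu_Q}F_T+2\mu_Q(F-F_T)^2\le2C_\varepsilon\cE(F)+2\varepsilon T^2+C\frac{K_\lambda\cE(F)+1}{\log T}.
\]
Choose $T$ large and then $\varepsilon$ small. This gives $\Var_{\mu_Q}F\le CK_\lambda\cE(F)$ for invariant $F$. Rothaus' lemma, $\Ent(F^2)\le\Ent((F-\mu_QF)^2)+2\Var F$, and Lemma~\ref{lem:def} complete the proof.
\end{proof}

\section{Proof of the main result}

Let $\lambda$ be large, and suppose first that $F$ is gauge invariant. Tensorization over the blocks and Proposition~\ref{prop:block} give $H_{\rm fine}\le CK_\lambda I$. By Lemma~\ref{lem:marg} we obtain $\Ent_\mu(F^2)\le CK_\lambda\cE(F)$.

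For general $F$, which we may assume positive, let $\bar F^2$ be the average of $F(g\cdot U)^2$ over gauge transformations $g\in G^{\Lambda_L}$. Since $\mu$ is gauge invariant,
\[
\Ent_\mu(F^2)=\mu\big(\Ent_gF(g\cdot U)^2\big)+\Ent_\mu(\bar F^2).
\]
The derivative in $g_x$ is a sum of four edge derivatives. So the LSI for the product Haar measure bounds the first term by $C\cE(F)$. Gauge transformations are isometries, so $\cE(\bar F)\le\cE(F)$. Therefore
\[
\CLS(\mu_{L,N,\beta})\le CK_\lambda
\]
for $\beta\ge\beta_0$ and $L^2\ge\kappa\beta$. This gives the upper bounds in Theorem~\ref{thm:large}, and Theorem~\ref{thm:main} for $\beta\ge\beta_0$.

For $\beta\le\beta_0$ we use \cite[Theorem 1.1]{PS}, which states \eqref{eq:LSI} for all $L$ with a constant $C_{N,\beta}$. The constants in its proof require only an upper bound on $|\beta|$, so $C_{N,\beta}$ is bounded on $[0,\beta_0]$. This completes the proof of Theorem~\ref{thm:main}.\qed

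\section{Discussion on dependence of the LSI constant on $N$}

It remains to prove the lower bounds in Theorem~\ref{thm:large}. On the torus, the density of one plaquette holonomy is proportional to
\[
w(g)\iint w^{*(L^2-1)}(g^{-1}xyx^{-1}y^{-1})\,dx\,dy .
\]
By Lemma~\ref{lem:clt} it is comparable to $w$ when $L^2\ge\kappa\beta$ and $\beta$ is large. Testing \eqref{eq:LSI} on functions of $U_p$ and using the Holley--Stroock criterion gives $\CLS(\mu_{L,N,\beta})\ge c\,\CLS(w)$.

For $N=4$ we follow \cite[Section 7]{PS}. We have $V(ie^X)=V(i)+O(|X|^3)$, so $w$ is constant up to a bounded factor on the ball $O$ of radius $\lambda^{-1/3}$ about $i$. Also $w(O)\le e^{-c\lambda}$. A bump function $\phi$ on $O$ therefore satisfies
\[
\Ent_w(\phi^2)\ge c\lambda\,w(\phi^2),\qquad w|\nabla\phi|^2\le C\lambda^{2/3}w(\phi^2).
\]
Hence $\CLS(w)\ge c\lambda^{1/3}$.

For $N\ge5$ we use the bottleneck argument of \cite{HKS}. Let $O$ be the component of $\omega$ in $\{V<V(\omega)+b_N\}$. It does not contain $1$, by Lemma~\ref{lem:V}(ii). For small $\eta>0$, take a smooth $\phi$, independent of $\lambda$, which is supported in $O$ and equals $1$ on $O\cap\{V\le V(\omega)+b_N-\eta\}$. Then
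\[
\Var_w\phi\ge ce^{-\lambda V(\omega)},\qquad w|\nabla\phi|^2\le C_\eta\lambda^{d/2}e^{-\lambda(V(\omega)+b_N-\eta)} .
\]
An LSI implies a Poincar\'e inequality with the same constant, so $\liminf\lambda^{-1}\log\CLS(w)\ge b_N$. This completes the proof of Theorem~\ref{thm:large}.\qed

\begin{remark}
For $N\ge4$, the growth of the constant thus comes from plaquettes near the centre elements in $\mathcal S\setminus\{1\}$. Such plaquettes have probability $e^{-c\beta}$, so this is an effect of the Wilson action at the lattice scale. We do not know the correct power of $\beta$ for $N=4$.
\end{remark}

\end{document}
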